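\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{C}_\infty}

\begin{document}

\title[A Short Proof of the Double-Pass Characterization]{A Short Proof of
the Double-Pass Characterization of Indecomposable Plane Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{indecomposable continuum, complementary domain, generalized
crosscut, shadow}
\subjclass[2020]{Primary: 54F15; Secondary: 57K20}

\begin{abstract}
  We give a short proof of the theorem of Curry, Mayer and Tymchatyn that a
  plane continuum is indecomposable iff some sequence of its complementary
  domains satisfies the double-pass condition. For an indecomposable
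  continuum, each of the required domains is located by a single short arc.
  For a decomposable continuum, the crosscuts that violate the condition
  are level curves of a smooth function. The proof uses no prime ends, no
  boundary behavior of conformal maps, and no analysis of linking.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{continuum} we mean a nonempty compact connected metric space. It
is \emph{indecomposable} unless it is the union of two proper subcontinua.
We work in the Riemann sphere $\sph$ with its spherical metric $d$, and
limits of continua are taken in the associated Hausdorff metric $H_d$. A
\emph{complementary domain} of a continuum $X\subset\sph$ is a component of
$\sph\setminus X$.

Some continua, such as connected Julia sets, are most easily studied through
their complements. With this in mind, Curry, Mayer and Tymchatyn \cite{CMT}
showed how to decide from the complementary domains whether a plane
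continuum is indecomposable. Their criterion uses the following notions.

\begin{definition}
  Let $U$ be a complementary domain of a continuum. An open arc
  $A\subset U$ is a \emph{generalized crosscut} of $U$ if
  $\overline A\setminus A\subset\partial U$, or equivalently if $A$ is
  closed in $U$. The two components of $U\setminus A$ are the \emph{sides}
  of $A$. For each side $V$, the set
  $\partial V\cap\partial U=\overline V\setminus U$ is a \emph{shadow} of
  $A$.
\end{definition}

\begin{definition}
  Let $U_1,U_2,\dots$ be complementary domains of $X$, with repetitions
  allowed. They satisfy the \emph{double-pass condition} if, however a
  generalized crosscut $A_n$ is chosen in each $U_n$, one can select a
  shadow $S_n$ of each $A_n$ so that $S_n\to X$.
\end{definition}

Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Characterization Theorem, \cite{CMT}]\label{char}
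  Let $X\subset\sph$ be a continuum. Then $X$ is indecomposable exactly
  when some sequence of its complementary domains satisfies the double-pass
  condition.
\end{theorem}

The two steps are Theorem~\ref{nec} and Lemma~\ref{cut}. They rest only on
the textbook facts listed in Subsection~\ref{facts}.

\section{Prior Results and Preliminaries}

\subsection{Brief History}

Kuratowski \cite{Kur} proved that a plane continuum which is the boundary of
each of three complementary domains is indecomposable or is a union of two
indecomposable continua. Rutt \cite{Rutt} reached the same alternative for a
domain boundary which is the impression of a prime end, and Burgess
\cite{Bur} for a continuum which is a limit of distinct complementary
domains. Theorem~\ref{char} replaces the alternative by an equivalence.

The proof of necessity in \cite{CMT} approximates $X$ from within two
composants, removes a ball about a point of a third, and finds a connected
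separator by unicoherence. The proof of sufficiency takes two balls, one on
each piece of a decomposition, and carries their boundaries to the unit disk
by a Riemann map. Prime end theory shows that the resulting crosscuts form a
null sequence. Their endpoints are then either unlinked or linked, and the
linked case divides again. Curry \cite{Cur} extended the theorem, along the
same lines, to continua in closed surfaces which are not the boundary of any
one complementary domain. We know of no other proof.

We keep the following from \cite{CMT}: the statement of Theorem~\ref{nec},
the deduction of the double-pass condition from it, and the plan of
separating two balls by a generalized crosscut. Balls chosen in this way
already occur in \cite{Bur}. What is different here is the proof of
Theorem~\ref{nec} and the direct construction in Lemma~\ref{cut}. That
construction uses the classical method of regular values and counting modulo
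$2$ \cite{Mil}. Its last step has the same source as the final contradiction
in \cite{CMT}, namely the Jordan curve theorem combined with the
connectedness of each piece of the decomposition.

\subsection{Standard Facts}\label{facts}

We use the following.

\begin{enumerate}
\item[(F1)] In a nondegenerate indecomposable continuum, every proper
  subcontinuum has empty interior, and there are two points which no proper
  subcontinuum contains together \cite[Section 3-8]{HY}.
\item[(F2)] Points in different components of a compact metric space are
  separated by a partition of the space into two closed sets. The
  subcontinua of a continuum form a compact space under $H_d$
  \cite[Chapters IV and V]{Nad}.
\item[(F3)] A complementary domain $U$ of a continuum in $\sph$ is
  homeomorphic to $\mathbb{C}$. Its generalized crosscuts are exactly the
  sets $h(\mathbb{R})$, where $h:\mathbb{C}\to U$ is a homeomorphism. (This
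  is the Jordan--Schoenflies theorem in the one-point compactification of
  $U$; see \cite{New}.)
\item[(F4)] Two disjoint closed subsets of a smooth manifold admit a smooth
  real function equal to $1$ on the first and $2$ on the second. Almost
  every real number is a regular value of a given smooth real function
  (Sard). On a surface, each component of a regular level set is a smoothly
  embedded circle or open arc \cite{Lee,Mil}.
\end{enumerate}

Shadows are treated as continua in \cite{CMT}. For completeness we check
this.

\begin{lemma}\label{shadows}
  Let $A$ be a generalized crosscut of a complementary domain $U$. Then
  $\partial U$ and the two shadows of $A$ are continua, and $\partial U$ is
  the union of the shadows.
\end{lemma}

\begin{proof}
  Write $A=h(\mathbb{R})$ as in (F3). The three sets are
  $\overline{h(P)}\setminus U$, where $P$ is $\mathbb{C}$ or the closed
  upper or lower half-plane. This gives the last assertion. Moreover,
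  \[
    \overline{h(P)}\setminus U
    =\bigcap_{k\ge1}\overline{h(\{z\in P:|z|\ge k\})}
  \]
  is a decreasing intersection of continua, and so is a continuum.
\end{proof}

\subsection{Necessary Condition}

\begin{theorem}[\cite{CMT}]\label{nec}
  Every indecomposable continuum $X\subset\sph$ has complementary domains
  $U_1,U_2,\dots$, possibly repeated, with $\partial U_n\to X$.
\end{theorem}

\begin{proof}
  If $X$ is a point, take $U_n=\sph\setminus X$. Otherwise, by (F1), fix
  $p,q\in X$ which lie together in no proper subcontinuum. Let $B$ and $B'$
  be disjoint open balls about $p$ and $q$. We find a complementary domain
  whose boundary meets both.

  The component of $p$ in $X\setminus B'$ is a proper subcontinuum of $X$,
  so by (F1) it does not contain $X\cap B$. By (F2), $X\setminus B'$ is the
  union of disjoint closed sets $Y_1$ and $Y_2$, each meeting $B$. Take an
  arc in $B$ from $Y_1$ to $Y_2$, and shorten it so that only its endpoints
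  lie in $Y_1\cup Y_2$. The rest of the arc misses $X$, and so lies in a
  complementary domain $U$. Then $\partial U$ meets $Y_1$ and $Y_2$ at the
  endpoints of the arc, which are in $B$. Being a connected subset of $X$,
  it must also meet $B'$.

  Letting the radii tend to $0$, we obtain domains $U_n$ such that every
  subsequential limit of $(\partial U_n)$ is a subcontinuum of $X$
  containing $p$ and $q$, and hence is $X$. By compactness,
  $\partial U_n\to X$.
\end{proof}

\section{The Characterization Theorem}

\subsection{An Example}

The converse of Theorem~\ref{nec} fails, even for very simple continua. The
following example also shows the kind of crosscut that we shall construct.

\begin{example}
  Let $X$ be the union of the segments $X_1=[-1,1]$ and $X_2=[-i,i]$. It is
  the boundary of its only complementary domain $U$. Take a smooth function
  on $\sph\setminus\{0\}$ which equals $1$ on $X_1\setminus\{0\}$ and $2$
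  on $X_2\setminus\{0\}$. An intermediate level set must enter all four
  quadrants, and it may have many components. We need only one curve, such
  as $A=\{t(1+i):t\in\mathbb{R},\ t\ne0\}\cup\{\infty\}$. This generalized
  crosscut does not separate $X_1$ from $X_2$: its shadows are
  $[0,1]\cup[-i,0]$ and $[-1,0]\cup[0,i]$. It does separate a small ball
  about $1$ from a small ball about $i$, and that is enough to keep both
  shadows away from $X$ in the metric $H_d$.
\end{example}

\subsection{Proof of the Characterization Theorem}

Suppose that $A$ is a smooth simple closed curve in $W=\sph$, or a smooth
generalized crosscut of a complementary domain $W$ of some continuum. By the
Jordan curve theorem or (F3), $W\setminus A$ has two components, and each
point of $A$ is on the boundary of both. So a path changes component at each
transverse crossing of $A$, and we have:
\begin{enumerate}
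\item[$(*)$] If a smooth path in $W$ with endpoints off $A$ meets $A$ an odd
  number of times, always transversely, then $A$ separates its endpoints in
  $W$.
\end{enumerate}

\begin{lemma}\label{cut}
  Let the continuum $X\subset\sph$ be the union of continua $X_1$ and
  $X_2$. Let $D_1$ and $D_2$ be disjoint closed balls meeting $X$, with
  $D_1\cap X_2=D_2\cap X_1=\emptyset$. Then every complementary domain $U$
  of $X$ has a generalized crosscut neither side of which meets both balls.
\end{lemma}

\begin{proof}
  If $U$ misses one of the balls, any generalized crosscut will do, and one
  exists by (F3). Otherwise let $\gamma$ be a smooth path in $U$ from a
  point $a_1\in D_1$ to a point $a_2\in D_2$.

  Put $Z=X_1\cap X_2$. The sets $(X_j\cup D_j)\setminus Z$, for $j=1,2$,
  are disjoint and closed in $\sph\setminus Z$. By (F4) there is a smooth
  function
  \[
    f:\sph\setminus Z\to\mathbb{R},\qquad
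    f=j\ \text{ on }\ (X_j\cup D_j)\setminus Z,
  \]
  and a number $c\in(1,2)$ which is a regular value of both $f$ and
  $f\circ\gamma$. Since $f\circ\gamma$ runs from $1$ to $2$, the path
  $\gamma$ meets $f^{-1}(c)$ an odd number of times, always transversely.
  Hence it meets some component $A$ of $f^{-1}(c)$ an odd number of times.

  The curve $A$ misses $D_1\cup X\cup D_2$ and meets $U$, so $A\subset U$.
  It is not a circle, for by $(*)$ it would then separate $a_1$ from $a_2$
  in $\sph$, whereas $D_1\cup X\cup D_2$ is connected. So $A$ is an open
  arc. It is closed in $\sph\setminus Z$, and is therefore a generalized
  crosscut of $U$. By $(*)$ its sides can be labeled $V_1\ni a_1$ and
  $V_2\ni a_2$.

  The connected set $U\cup D_1$ misses $X_2$, so it lies in a complementary
  domain $W$ of the continuum $X_2$. Since $Z\subset X_2$, the arc $A$ is
  closed in $W$; that is, $A$ is also a generalized crosscut of $W$. By
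  $(*)$ it separates $a_1$ from $a_2$ in $W$. Now $D_1$ and $V_2$ are
  connected subsets of $W\setminus A$ containing $a_1$ and $a_2$
  respectively, so $D_1\cap V_2=\emptyset$. Symmetrically,
  $D_2\cap V_1=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
  Let $X$ be indecomposable, and take $(U_n)$ from Theorem~\ref{nec}. Given
  generalized crosscuts $A_n$ of $U_n$, label their shadows $S_n$ and $T_n$
  so that $H_d(S_n,X)\le H_d(T_n,X)$. By Lemma~\ref{shadows} and (F2),
  every subsequence has a further subsequence along which $S_n$ and $T_n$
  converge to continua $S$ and $T$, and $S\cup T=\lim\partial U_n=X$. One
  of $S$ and $T$ is therefore $X$, and the labeling forces $S=X$. Thus
  $S_n\to X$, and the double-pass condition holds.

  Now let $X$ be the union of proper subcontinua $X_1$ and $X_2$. Pick
  $x_1\in X\setminus X_2$ and $x_2\in X\setminus X_1$. For small $r>0$, the
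  closed balls of radius $r$ about these points satisfy the hypotheses of
  Lemma~\ref{cut}. So every complementary domain has a generalized crosscut
  each of whose shadows $S$ lies at distance at least $r$ from $x_1$ or
  from $x_2$, and hence has $H_d(S,X)\ge r$. Choosing these crosscuts shows
  that no sequence of complementary domains satisfies the double-pass
  condition.
\end{proof}

\section{Further Results}

A generalized crosscut is a \emph{crosscut} if its closure is an arc with
both endpoints in the boundary of the domain. It is observed in \cite{CMT},
by inspecting the proof given there, that crosscuts suffice when the
complementary domains have locally connected boundaries. We close by
deducing this from the statement of Theorem~\ref{char}, so that nothing is
lost by changing the proof. Only here do we use the boundary behavior of
conformal maps.

\begin{corollary}[\cite{CMT}]
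  Let $X\subset\sph$ be a nondegenerate continuum whose complementary
  domains have locally connected boundaries. Then Theorem~\ref{char}
  remains true for $X$ if the double-pass condition is tested on crosscuts
  only.
\end{corollary}

\begin{proof}
  Let $A$ be a generalized crosscut of a complementary domain $U$, and let
  $\epsilon>0$. It suffices to find a crosscut of $U$ each of whose shadows
  lies in the $\epsilon$-neighborhood of a shadow of $A$. Indeed, taking
  $\epsilon=1/n$ in $U_n$ then shows that the two versions of the condition
  are equivalent.

  Since $\partial U$ is locally connected, a conformal map $\psi$ of the
  unit disk $\mathbb{D}$ onto $U$ extends continuously to
  $\overline{\mathbb{D}}$, and the extension is constant on no arc of
  $\partial\mathbb{D}$ \cite{Pom}. By Lemma~\ref{shadows}, the shadows of
  the generalized crosscut $\psi^{-1}(A)$ of $\mathbb{D}$ are two continua
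  covering $\partial\mathbb{D}$, and $\psi$ maps them onto the shadows of
  $A$. Hence there are distinct $s,t\in\partial\mathbb{D}$ such that each
  of the two arcs between them is mapped into a shadow of $A$. Move $t$
  slightly, if necessary, so that $\psi(s)\ne\psi(t)$. By uniform
  continuity, the image of the open chord from $s$ to $t$ is the required
  crosscut.
\end{proof}

\end{document}
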